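\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sE}{\mathsf E}
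\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\Dt}{\mathcal D_t}
\newcommand{\diss}{\mathfrak D}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[The Ericksen-Leslie equations with anisotropic elasticity]
{Dynamics of the Ericksen-Leslie Equations with General Leslie and Ericksen
Stress: The Incompressible Anisotropic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76A15, 35K59, 35B40}
\keywords{Ericksen-Leslie equations, Oseen-Frank energy, nonlinear boundary
conditions, maximal regularity, convergence to equilibria}

\begin{abstract}
The non-isothermal, incompressible Ericksen-Leslie system with general Leslie
stress and anisotropic free energy is considered in bounded domains of dimension
two and three. The director satisfies the natural nonlinear boundary condition or
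is strongly anchored. We prove strong local well-posedness and stability of
equilibria. Bounded solutions are global, and for analytic free energies they
converge to a single equilibrium, which need not be constant. For the Oseen-Frank
energy with $k_1,k_2,k_3>0$, strong anchoring requires no further condition on the
Frank coefficients, and the natural boundary condition requires only
$0<k_2+k_4<4k_1k_2/(k_1+k_2)$. Outside the closure of this range the linearized
problem is ill-posed. Parodi's relation is not used.
\end{abstract}

\maketitle

\section{Introduction: The Ericksen-Leslie model with anisotropic elasticity}

The continuum theory of Ericksen \cite{Eri62} and Leslie \cite{Les68} describes a
nematic liquid crystal by the velocity $u$ of the fluid and a field $d$ of unit
vectors, the director. A thermodynamically consistent extension which includes the
temperature $\theta$ is due to Hieber and Pr\"uss \cite{HP16}. We study the
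incompressible version of their model, with the density normalized to one.

Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded domain with outer normal
$\nu$. Its boundary is the disjoint union of two closed sets $\Gamma_N$ and
$\Gamma_D$, one of which may be empty. The equations are
\begin{equation}\label{EL}
\left\{\begin{aligned}
\Dt u+\nabla\pi=\dive S,\qquad \dive u&=0&&\text{in }\Omega,\\
\Dt\epsilon+\dive q&=S:\nabla u+\dive(\Sigma^\sT\Dt d)&&\text{in }\Omega,\\
\gamma\Dt d&=h+\mu_VVd+\mu_DP_dDd,\quad |d|=1&&\text{in }\Omega,\\
u=0,\qquad q\cdot\nu&=0&&\text{on }\partial\Omega,\\
P_d\Sigma\nu&=0&&\text{on }\Gamma_N,\\
d&=d_b&&\text{on }\Gamma_D,
\end{aligned}\right.
\end{equation}
with $(u,\theta,d)(0)=(u_0,\theta_0,d_0)$. Here $\Dt=\partial_t+u\cdot\nabla$ and
$P_d=I-d\otimes d$. We write $(\nabla u)_{ij}=\partial_ju_i$ and take the
divergence of a matrix row by row. The symmetric and the skew part of $\nabla u$
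are denoted by $D$ and $V$. The free energy $\psi(\theta,d,F)$, evaluated at
$F=\nabla d$, determines
\[
\eta=-\partial_\theta\psi,\quad \epsilon=\psi+\theta\eta,\quad
\kappa=\partial_\theta\epsilon,\quad \Sigma=\partial_F\psi,\quad
h=P_d(\dive\Sigma-\partial_d\psi).
\]
The constitutive laws are $q=-K\nabla\theta$ with
$K=\alpha_0I+\alpha_1d\otimes d$, and
\begin{equation}\label{stress}
\left\{\begin{aligned}
S&=2\mu_sD+S_E+S_L^{stretch}+S_L^{diss},\qquad S_E=-(\nabla d)^\sT\Sigma,\\
S_L^{stretch}&=-\tfrac{\mu_D+\mu_V}{2\gamma}\,h\otimes d
 -\tfrac{\mu_D-\mu_V}{2\gamma}\,d\otimes h,\\
S_L^{diss}&=-\tfrac{\mu_P}{\gamma}(h\otimes d+d\otimes h)
 +\tfrac{\gamma\mu_L+\mu_P^2}{2\gamma}(P_dDd\otimes d+d\otimes P_dDd)\\
&\quad+\mu_0(Dd\cdot d)\,d\otimes d .
\end{aligned}\right.
\end{equation}
All of $\gamma,\mu_j,\alpha_j$ may depend on $(\theta,d,\nabla d)$. The main
example, for $n=3$, is the Oseen-Frank energy
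\begin{equation}\label{OF}
\begin{aligned}
\psi=\psi_0(\theta)&+k_1(\dive d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2\\
&+k_{24}\big(\tr[(\nabla d)^2]-(\dive d)^2\big),
\end{aligned}
\end{equation}
where $k_{24}=k_2+k_4$ and the $k_j$ may depend on $\theta$.

Rigorous work on such systems started from the simplified, penalized model of Lin
and Liu \cite{LL95}. For isotropic elasticity and under conditions on the Leslie
coefficients, well-posedness was proved by Wang, Zhang and Zhang \cite{WZZ13} in
the whole space, and by Wu, Xu and Liu \cite{WXL13} for the penalized system. The
latter article also treats stability and convergence by means of a
{\L}ojasiewicz-Simon inequality. For unequal Frank coefficients in the whole space
see \cite{HLX14,WW14}. De Anna and Liu \cite{DL19} constructed small global
solutions of a non-isothermal anisotropic model in Besov spaces.

Two results on bounded domains are closest to ours. Hieber and Pr\"uss \cite{HP17}
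studied local well-posedness, stability and long-time behaviour for \eqref{EL} in
the \emph{isotropic} case, where $\psi=\psi(\theta,|\nabla d|^2/2)$, $K$ is
scalar and $\Gamma_D=\emptyset$. All boundary conditions are then linear. See
\cite{HP19} for compressible fluids and \cite{DLS26} for nematic electrolytes,
again with isotropic elasticity. Hieber, Li and Wilke \cite{HLW25} obtained the
first result for \eqref{OF} with general Leslie stress and the nonlinear boundary
condition. They prove \emph{local} well-posedness of the \emph{isothermal} system
with $\Gamma_D=\emptyset$, assuming
\begin{equation}\label{HLW}
0<k_{24}\le\min\{k_1,k_2,k_3\},\quad\text{and}\quad
9k_3>k_1\ \text{ or }\ 2|k_1-k_3|<\min\{k_2,k_3\}.
\end{equation}

The aim of this article is a dynamic theory for the full system \eqref{EL}. It
goes beyond these results in three respects.

First, we prove local well-posedness with variable temperature, anisotropic heat
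conduction and both boundary conditions, for a general class of anisotropic free
energies.

Second, for \eqref{OF} with $k_1,k_2,k_3>0$ we need no further condition on the
Frank coefficients if $\Gamma_N=\emptyset$. Otherwise we replace \eqref{HLW} by
\begin{equation}\label{range}
0<k_{24}<k^*:=\frac{4k_1k_2}{k_1+k_2},
\end{equation}
and we show that neither bound can be improved. Ericksen's inequalities
\cite{Eri66} require $0<k_{24}<2\min\{k_1,k_2\}$, which is strictly stronger
whenever $k_1\ne k_2$. The number $k^*$ is known in physics: Kiselev \cite{Kis04}
found it as the threshold for the static short-wave instability of a planar cell.

Third, we prove stability and convergence to equilibrium in the anisotropic case.
This includes nonconstant equilibria, which occur even for isotropic elasticity;
see Remark~\ref{rem}\,b).

As in \cite{HP17}, the director is given one more derivative than $u$ and
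$\theta$. Our main idea is to replace the symbolic analysis of \cite{HP17,HLW25}
by a variational argument. In the variables $(u,\theta,h)$, the linearized entropy
production is a bounded coercive form, and the second variation of the energy is
the underlying scalar product. This controls the time derivative. Once it is
controlled, the elliptic system that remains is triangular. The price is that we
work in $L_p(L_2)$, with $n\le3$ and smooth constitutive functions. For large
spatial integrability exponents, the theories in \cite{HP17,HLW25} admit some
initial data that are not covered here.

\section{Thermodynamical Consistency and Admissible Energies}

Let $\cO$ be a relatively open subset of
$\{(\theta,d,F):\theta>0,\ |d|=1,\ F^\sT d=0\}$. We consider solutions for which
$Z=(\theta,d,\nabla d)$ takes values in $\cO$. Put $\bA=\partial_F^2\psi$. The
following is required at each point of $\cO$.

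\medskip\noindent
{\bf Assumption (P):} $\kappa,\gamma,\alpha_0,\alpha_0+\alpha_1>0$, and for all
symmetric, trace-free $D\neq0$,
\[
2\mu_s|D|^2+\mu_L|P_dDd|^2+\mu_0(Dd\cdot d)^2>0 .
\]

\noindent
{\bf Assumption (E):}
\begin{itemize}
\item[(E1)] $\bA(a\otimes\xi):(a\otimes\xi)>0$ for all $a,\xi\ne0$ with $a\perp d$.
\item[(E2)] If $\Gamma_N\neq\emptyset$, then for each half-space $H$ there is
$c>0$ such that $\int_H\bA\nabla\varphi:\nabla\varphi\ge c\int_H|\nabla\varphi|^2$
for all $\varphi\in C_c^\infty(\R^n;d^\perp)$.
\end{itemize}

In (E2) the coefficients are frozen. This is the condition known in elasticity as
strict quasiconvexity at the boundary. The hypotheses of \cite{HP17} imply (P),
since $\mu_s>0$ and $\mu_0,\mu_L\ge0$ there. They also imply (E), since they make
$\bA$ positive definite.

Define linear maps $\cA,\cB,\cC$, depending on $Z$ and with $\cB=\cB P_d$, by
\[
S-S_E=\cA\nabla u+\cB h,\qquad \cC\nabla u=\gamma^{-1}(\mu_VVd+\mu_DP_dDd).
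\]
Then $\Dt d=\gamma^{-1}h+\cC\nabla u$, and $\cC$ takes values in $d^\perp$. Since
$S_L^{stretch}:\nabla u=-h\cdot\cC\nabla u$, we find for each matrix $G$, with
$D=\sym G$, and each $m\in\R^n$
\begin{equation}\label{diss}
\begin{aligned}
\diss(G,m)&:=(\cA G+\cB m):G+(\gamma^{-1}m+\cC G)\cdot m\\
&=2\mu_s|D|^2+\mu_L|P_dDd|^2+\mu_0(Dd\cdot d)^2+\gamma^{-1}|m-\mu_PP_dDd|^2 .
\end{aligned}
\end{equation}
By (P), this is at least $c(|D|^2+|m|^2)$ if $\tr G=0$. We set
\[
j=\theta^{-1}K\nabla\theta,\qquad
r=\theta^{-1}\diss(\nabla u,h)+\theta^{-2}K\nabla\theta\cdot\nabla\theta,
\]
and introduce the total energy, entropy and entropy production
\[
\sE=\int_\Omega\tfrac12|u|^2+\epsilon,\qquad \sN=\int_\Omega\eta,\qquad
\sP=\int_\Omega r .
\]
Here and below $\|\cdot\|$ is the norm of $L_2(\Omega)$. The balance laws in the
next theorem go back to \cite{HP16}. We include the short proof.

\begin{theorem}\label{thermo}
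Assume (P) and consider functions of the regularity class of Section~4.
\begin{itemize}
\item[i)] Given the other equations in \eqref{EL}, the equation for $\epsilon$ is
equivalent to
\begin{equation}\label{entropy}
\Dt\eta-\dive j=r .
\end{equation}
\item[ii)] Along solutions $\sE$ is constant and $\frac{d}{dt}\sN=\sP$. As long as
$Z$ stays in a compact subset of $\cO$,
\begin{equation}\label{prod}
\sP\ge c\,(\|u\|_{H^1}^2+\|\nabla\theta\|^2+\|h\|^2).
\end{equation}
\item[iii)] $-\sN$ is a strict Lyapunov functional. The equilibria are the states
with $u=0$, constant $\theta$ and $h=0$ that satisfy the boundary conditions.
\end{itemize}
\end{theorem}

\begin{proof}
The chain rule and $\Dt\nabla d=\nabla\Dt d-\nabla d\,\nabla u$ give
\begin{gather}
\Dt\epsilon=\theta\Dt\eta+\dive(\Sigma^\sT\Dt d)-h\cdot\Dt d+S_E:\nabla u,\notag\\
\dive S_E=-\nabla\psi-\eta\nabla\theta-(\nabla d)^\sT h.\label{divSE}
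\end{gather}
The first identity and \eqref{diss} yield i). The flux $\Sigma\nu\cdot\Dt d$
vanishes on $\Gamma_N$, as $\Dt d\perp d$, and on $\Gamma_D$, where $\Dt d=0$. So
ii) follows by integration and Korn's inequality. If $\sN$ is constant on a time
interval, then $u$, $\nabla\theta$ and $h$ vanish there. Hence $\partial_td=0$,
and \eqref{entropy} with $\kappa>0$ gives $\partial_t\theta=0$. Conversely, the
states in iii) are stationary, with $\pi=-\psi$, by \eqref{divSE}.
\end{proof}

\begin{proposition}\label{frank}
For the energy \eqref{OF}, (E1) holds if and only if $k_1,k_2,k_3>0$. In this case
the inequality in (E2) holds for all half-spaces if and only if \eqref{range} is
satisfied. If $k_{24}\notin[0,k^*]$ and $\partial H$ is parallel to $d$, then
$\int_H\bA\nabla\varphi:\nabla\varphi<0$ for some
$\varphi\in C_c^\infty(\R^3;d^\perp)$.
\end{proposition}

\begin{proof}
Let $d=e_3$ and $\varphi=(\varphi_1,\varphi_2,0)$. With a prime denoting operators
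in the first two variables $(x,y)$, we have
$\frac12\bA\nabla\varphi:\nabla\varphi=W_{k_{24}}+k_3|\partial_3\varphi|^2$, where
\[
W_k=k_1(\dive'\varphi)^2+k_2(\curl'\varphi)^2-2k\det\nabla'\varphi .
\]
The determinant vanishes on matrices of rank one, which gives the first claim.

We show that $\int W_{k^*}\ge0$ on each half-plane. By rotational invariance we
may take $\{y>0\}$. Apply the Fourier transform in $x$. As $\varphi$ is real, it
suffices to consider frequencies $\xi>0$. Put $\omega_1=-i\hat\varphi_1(\xi,0)$
and $\omega_2=\hat\varphi_2(\xi,0)$. Integration by parts in $y$ shows that the
contribution of $\xi$ to $\int\det\nabla'\varphi$ equals
$\xi\,{\rm Re}(\omega_1\bar\omega_2)\le\frac\xi4|\omega_1+\omega_2|^2$, and that
\[
\omega_1+\omega_2=-\int_0^\infty e^{-\xi y}
\big(\widehat{\dive'\varphi}+i\,\widehat{\curl'\varphi}\big)\,dy .
\]
By the Cauchy-Schwarz inequality,
\[
\frac\xi4|\omega_1+\omega_2|^2\le\frac18\Big(\frac1{k_1}+\frac1{k_2}\Big)
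\int_0^\infty k_1|\widehat{\dive'\varphi}|^2+k_2|\widehat{\curl'\varphi}|^2\,dy .
\]
The factor in front equals $1/(2k^*)$, so $\int W_{k^*}\ge0$. The same is true on
the whole plane, where the determinant has integral zero. Slicing along the planes
$x_3={\rm const}$, we obtain $\int_HW_{k^*}\ge0$ for every half-space $H$.
Moreover $W_0\ge0$, and $W_{k_0}\ge k_0|\nabla'\varphi|^2$ for
$k_0=\min\{k_1,k_2\}\in(0,k^*)$. Since $W_k$ is affine in $k$, \eqref{range}
implies (E2).

For the converse let $H=\{y>0\}$ and $\varphi=(-f(y)\sin x,\,g(y)\cos x,\,0)$. The
mean over $x$ of $\int_0^\infty W_{k_{24}}\,dy$ is
\[
\frac12\int_0^\infty k_1(g'-f)^2+k_2(f'-g)^2\,dy-k_{24}f(0)g(0).
\]
This equals $k_{24}$ for $f=-g=e^{-y}$. It equals $k^*-k_{24}$ for
$f=(1-by)e^{-y}$ and $g=(1+by)e^{-y}$ with $b=2(k_1-k_2)/(k_1+k_2)$. Multiplying
$\varphi$ by slowly varying cut-off functions yields the remaining assertions.
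\end{proof}

\section{Background: Parabolic Spaces and Elliptic Estimates}

Fix $p\in(4,\infty)$ and let $\partial\Omega$ be of class $C^3$. We write
$H^s=H^s_2(\Omega)$ and suppress target spaces. The space $H^1_D$ consists of the
$\R^n$-valued $H^1$-functions vanishing on $\Gamma_D$. The index $\sigma$ refers
to solenoidal fields, and $\PP$ is the Helmholtz projection. On $(0,T)$ we use
\[
\LL=L_p(L_2),\qquad \GG=H^{1/2}_p(L_2)\cap L_p(H^1),\qquad
\WW=H^1_p(L_2)\cap L_p(H^2).
\]
A left index $0$ denotes the subspace of functions vanishing at $t=0$.

We recall standard facts on these spaces; see \cite[Chapters 3, 4, 6]{PS16}. One
has $\GG=[\LL,\WW]_{1/2}$ and ${}_0\GG=[\LL,{}_0\WW]_{1/2}$, and we use these
complex interpolation norms. The gradient maps $\WW$ to $\GG$ and ${}_0\WW$ to
${}_0\GG$. Since $p>4$ and $n\le3$, there is $\delta\in(0,1/4)$ with
\[
\WW\hookrightarrow C([0,T];B^{2-2/p}_{2p})\cap C^{2\delta}([0,T];C(\overline\Omega)),
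\qquad \GG\hookrightarrow C([0,T];B^{1-2/p}_{2p}).
\]
Note that functions in $B^{1-2/p}_{2p}$ have boundary traces. For the spaces with
index $0$, all constants are independent of $T\le1$, because even reflection at
$t=T$, continued by zero, is a uniformly bounded extension to $\R_+$.

The inequality $\|\nabla a\|_{L_4}^2\le C\|a\|_\infty\|a\|_{H^2}$ gives, with $C$
independent of $T$,
\begin{equation}\label{moser}
\|a\zeta\|_\WW+\||\nabla a||\nabla\zeta|\|_\LL
\le C(\|a\|_\infty\|\zeta\|_\WW+\|a\|_\WW\|\zeta\|_\infty).
\end{equation}
Thus $\WW$ is a Banach algebra on which smooth functions act smoothly. By
interpolation, $\GG$ is a module over $\WW$.

\begin{lemma}\label{products}
Let $T\le T_0\le1$, $a\in\WW(T_0)$, $g\in\GG(T_0)$ and $\zeta\in{}_0\WW(T)$. Then
on $(0,T)$, with $C$ independent of $T$,
\begin{align*}
\|a\zeta\|_\WW+\|a\nabla\zeta\|_{{}_0\GG}
&\le C\big(\|a\|_{L_\infty((0,T)\times\Omega)}+T^\delta\|a\|_{\WW(T_0)}\big)\|\zeta\|_\WW,\\
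\|g\zeta\|_{{}_0\GG}&\le CT^\delta\|g\|_{\GG(T_0)}\|\zeta\|_\WW,\\
\big\|(1+|\nabla a|)|\nabla\zeta|+(1+|\nabla a|^2)|\zeta|\big\|_\LL
&\le CT^\delta(1+\|a\|_{\WW(T_0)})^2\|\zeta\|_\WW .
\end{align*}
\end{lemma}

\begin{proof}
We have $\|\zeta\|_\infty\le CT^{2\delta}\|\zeta\|_\WW$. For the first estimate,
apply \eqref{moser} and interpolate the multiplication by $a$ between $\LL$ and
${}_0\WW$. For the second, interpolate the multiplication by $\zeta$ between
$\LL(T_0)\to\LL(T)$ and $\WW(T_0)\to{}_0\WW(T)$. The third follows from
$\|\nabla\zeta\|_{L_4}^2\le C\|\zeta\|_\infty\|\zeta\|_{H^2}$, the same inequality
for $a$, and $\|\nabla\zeta\|_\LL\le CT^{1/2}\|\zeta\|_\WW$.
\end{proof}

\begin{lemma}\label{compat}
Let $\Gamma$ be a union of components of $\partial\Omega$. If $g\in\GG$ and
$g(0)|_\Gamma=0$, then $g|_\Gamma=g_0|_\Gamma$ for some $g_0\in{}_0\GG$. The same
holds with $\WW$ in place of $\GG$.
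\end{lemma}

\begin{proof}
After a cut-off we may assume $g(0)|_{\partial\Omega}=0$. Then $g(0)$ lies in
$(H^{-1},H^1_0)_{1-1/p,p}$, or in $(L_2,H^2\cap H^1_0)_{1-1/p,p}$ in the second
case. Let $\Delta_D$ be the Dirichlet Laplacian. By maximal regularity,
$e^{t\Delta_D}g(0)$ belongs to $H^1_p(H^{-1})\cap L_p(H^1_0)\subset\GG$, or to
$\WW$, and it vanishes on $\partial\Omega$. Take $g_0=g-e^{t\Delta_D}g(0)$.
\end{proof}

\begin{lemma}\label{forms}
Let $\cV\hookrightarrow\cH$ be a dense embedding of Hilbert spaces, and let
$\mathfrak a$ be a bounded coercive form on $\cV$. For $\ell_0\in L_p(\R_+;\cH')$
and $\ell_1\in{}_0H^{1/2}_p(\R_+;\cV')$ the problem
\[
(\partial_tw|w')_\cH+\mathfrak a(w,w')=\ell_0(w')+\ell_1(w'),\qquad w'\in\cV,
\]
has a solution $w\in{}_0H^1_p(\R_+;\cH)\cap L_p(\R_+;\cV)$. Its norm is at most
$C(\|\ell_0\|+\|\ell_1\|)$, in the norms of the data spaces. Here $C$ depends only
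on $p$ and the constants of the form and of the embedding.
\end{lemma}

\begin{proof}
Let $A:\cV\to\cV'$ be the operator of the form and $R(z)=(z+A)^{-1}$ for
${\rm Re}\,z\ge0$. Testing $(z+A)w=\ell$ with $w$ gives
$|z|\,|w|_\cH^2+|w|_\cV^2\le C|\ell(w)|$. So $R(z)$ is of order $(1+|z|)^{-1}$ in
$\cH$, of order $(1+|z|)^{-1/2}$ as a map $\cV'\to\cH$ or $\cH\to\cV$, and bounded
as a map $\cV'\to\cV$. Since $R'=-R^2$, the symbols
\[
(zR,R):\cH\to\cH\times\cV,\qquad (1+z)^{-1/2}(zR,R):\cV'\to\cH\times\cV
\]
satisfy Mikhlin's condition on $i\R$. They are bounded and holomorphic for
${\rm Re}\,z>0$, so the associated operators preserve supports in $\R_+$.
Mikhlin's theorem in Hilbert spaces, applied to $\ell_0$ and
$(1+\partial_t)^{1/2}\ell_1$, gives the result.
\end{proof}

The last tool is classical elliptic regularity. Let $K,\cA_1,\bA$ be smooth
coefficient fields on $\overline\Omega$, bounded by $M$, with $\bA$ symmetric.
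Assume $K\xi\cdot\xi\ge c|\xi|^2$, $\cA_1G:G\ge c|\sym G|^2$ for $\tr G=0$, and
G{\aa}rding's inequality
\begin{equation}\label{garding}
\int_\Omega\bA\nabla\varphi:\nabla\varphi+\lambda|\varphi|^2\ge c\|\varphi\|_{H^1}^2,
\qquad\varphi\in H^1_D .
\end{equation}

\begin{lemma}\label{elliptic}
Weak solutions $\vartheta\in H^1$, $u\in H^1_{0,\sigma}$, $\varphi\in H^1_D$ whose
data have the regularity indicated on the right belong to $H^2$, $H^2$ and $H^3$,
respectively, and
\begin{align*}
\|\vartheta\|_{H^2}&\le C_0\big(\|\dive K\nabla\vartheta\|
 +\|K\nabla\vartheta\cdot\nu\|_{H^{1/2}(\partial\Omega)}\big)+C_1\|\vartheta\|_{H^1},\\
\|u\|_{H^2}&\le C_0\|\PP\dive\cA_1\nabla u\|+C_1\|u\|_{H^1},\\
\|\varphi\|_{H^3}&\le C_0\big(\|\dive\bA\nabla\varphi\|_{H^1}
 +\|(\bA\nabla\varphi)\nu\|_{H^{3/2}(\Gamma_N)}\big)+C_1\|\varphi\|_{H^2}.
\end{align*}
Here $C_0$ depends only on $\Omega,M,c,\lambda$, while $C_1$ depends also on
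derivatives of the coefficients.
\end{lemma}

See \cite[Theorem 4.18]{McL00} for $\vartheta$ and $\varphi$, and \cite{GM82} for
$u$. In the Stokes problem we may add $C(\tr G)I-\frac c2G^\sT$ to $\cA_1G$. This
does not change the operator on solenoidal fields, and for large $C$ it makes
$\cA_1$ positive definite on all matrices. The dependence of $C_0$ comes out of
the proof by difference quotients. The highest tangential derivatives are
estimated by coercivity, and the others are read off from the equations. A
derivative falling on a coefficient produces only terms of lower order.

\section{Main Results}

We make the following assumption from now on.

\medskip\noindent
{\bf Regularity assumption (R):} $\partial\Omega$ is of class $C^3$,
$d_b\in H^{5/2}(\Gamma_D)$ has unit length, and $\psi,\gamma,\mu_j,\alpha_j$ are
$C^\infty$ in a neighbourhood of $\cO$.

\medskip
Let $v=(u,\theta,d)$. The base space and the regularity space are
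\[
X_0=L_{2,\sigma}\times L_2\times H^1_D,\qquad
X_1=\{(u,\vartheta,\varphi)\in X_0\cap(H^2\times H^2\times H^3):u|_{\partial\Omega}=0\}.
\]
Extend $d_b$ to a function in $H^3$ and put $v_b=(0,0,d_b)$, with $v_b=0$ if
$\Gamma_D=\emptyset$. We look for solutions in $v_b+\EE(T)$, where
\[
\EE(T)=H^1_p(0,T;X_0)\cap L_p(0,T;X_1).
\]
The time trace space of $\EE(T)$ is
\[
X_\gamma=\{(u,\vartheta,\varphi)\in X_0\cap
(B^{2-2/p}_{2p}\times B^{2-2/p}_{2p}\times B^{3-2/p}_{2p}):u|_{\partial\Omega}=0\},
\]
and it embeds into $C(\overline\Omega)\times C(\overline\Omega)\times
C^1(\overline\Omega)$. The \emph{state manifold} $\cSM$ consists of all
$v\in v_b+X_\gamma$ such that $Z(\overline\Omega)\subset\cO$ and
\begin{equation}\label{SM}
q\cdot\nu=0\text{ on }\partial\Omega,\qquad P_d\Sigma\nu=0\text{ on }\Gamma_N,\qquad
\gamma^{-1}h+\cC\nabla u=0\text{ on }\Gamma_D .
\end{equation}
It carries the metric of $X_\gamma$. Every solution in $v_b+\EE(T)$ satisfies
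\eqref{SM} for all $t\in[0,T]$, because $q,\Sigma,h,\nabla u\in\GG$. So these
compatibility conditions are necessary. We denote by
$\cE\subset\cSM\cap(v_b+X_1)$ the set of equilibria.

\begin{theorem}[Local Well-Posedness]\label{T1}
Assume (R), (P) and (E). For each $v_0\in\cSM$, problem \eqref{EL} has a unique
solution on a maximal interval $[0,t^+(v_0))$ such that, for all $T<t^+(v_0)$,
\[
v\in(v_b+\EE(T))\cap C([0,T];\cSM),\qquad\nabla\pi\in\LL(T).
\]
Moreover $t\partial_tv\in\EE(T)$, so $v$ is continuous in $v_b+X_1$ for $t>0$. The
time $t^+$ is lower semicontinuous, and $v-v_b$ and $t\partial_tv$ depend
continuously in $\EE(T)$ on $v_0\in\cSM$. Thus \eqref{EL} generates a local
semiflow on $\cSM$, which preserves $\sE$ and has $-\sN$ as a strict Lyapunov
functional.
\end{theorem}

The second result concerns stability.

\begin{theorem}[Stability of Equilibria]\label{T2}
Assume (R), (P) and (E), and let $v_*=(0,\theta_*,d_*)\in\cE$.

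{\bf a)} Let $d_*$ be constant, and let $\psi=\psi_0(\theta)+O(|F|^2)$ on $\cO$
near $(\theta_*,d_*,0)$. Suppose that $\bA_*=\bA(\theta_*,d_*,0)$ satisfies
\begin{equation}\label{poscon}
\int_\Omega\bA_*\nabla\varphi:\nabla\varphi\ge c\|\nabla\varphi\|^2
\quad\text{for all }\varphi\in H^1_D\text{ with }\varphi\perp d_* .
\end{equation}
Then $v_*$ is stable in $\cSM$. Each solution starting near $v_*$ is global and
converges exponentially in $X_\gamma$ to a constant equilibrium.

{\bf b)} Let $\psi$ be real analytic, and let $v_*$ be a local maximizer of $\sN$
on $\cSM_*=\{v\in\cSM:\sE(v)=\sE(v_*)\}$, not necessarily strict. Then $v_*$ is
stable in $\cSM_*$. Each solution starting in $\cSM_*$ near $v_*$ is global and
converges to an equilibrium.
\end{theorem}

The third result describes solutions with large data.

\begin{theorem}[Long-Time Behaviour]\label{T3}
Assume (R), (P) and (E), and let $v_0\in\cSM$. Suppose there are $s>3/2$ and
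$t_0<t^+(v_0)$ such that $Z$ stays in a compact subset of $\cO$ for $t\ge t_0$,
and
\[
\sup_{t_0\le t<t^+(v_0)}
\big(\|u(t)\|_{H^s}+\|\theta(t)\|_{H^s}+\|d(t)\|_{H^{1+s}}\big)<\infty .
\]

{\bf a)} Then $t^+(v_0)=\infty$, and $\{v(t):t\ge1\}$ is relatively compact in
$v_b+X_1$. The $\omega$-limit set is a nonempty, compact, connected subset of
$\cE$.

{\bf b)} If $\psi$ is real analytic, then $v(t)$ converges in $v_b+X_1$ to a single
$v_\infty\in\cE$, and $|v(t)-v_\infty|_{X_\gamma}=O(t^{-a})$ for some $a>0$. If the
$\omega$-limit set contains an equilibrium as in Theorem~\ref{T2}\,a), then
analyticity is not needed and the rate is exponential.

{\bf c)} Conversely, each global solution converging in $\cSM$ satisfies the above
hypothesis.
\end{theorem}

Finally we specialize to the Oseen-Frank energy.

\begin{theorem}[Optimal Range of the Frank Coefficients]\label{T4}
Let $\psi$ be given by \eqref{OF} with $k_1,k_2,k_3>0$, and assume (R) and (P).

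{\bf a)} Theorems \ref{T1}--\ref{T3} apply if $\Gamma_N=\emptyset$ or if
\eqref{range} holds.

{\bf b)} Let $\Gamma_D=\emptyset$, let $v_*$ be a constant equilibrium, and let
$k_{24}\notin[0,k^*]$ at $\theta_*$. Then the linearization of \eqref{EL} at $v_*$
is ill-posed: there are no $T,M>0$ such that, for a set of initial values dense in
$X_0\cap\{\varphi\perp d_*\}$, it has solutions $w\in\EE(T)$ with
$\sup_t|w(t)|_{X_0}\le M|w(0)|_{X_0}$.
\end{theorem}

\begin{remarks}\label{rem}
a) No condition is imposed on $\mu_V,\mu_D,\mu_P$. If $\gamma$, the $\mu_j$ and
$\psi-\psi_0(\theta)$ do not depend on $\theta$, then $(u,d)$ solves the isothermal
system considered in \cite{HLW25}. We make no claim on well-posedness at the two
endpoints $k_{24}\in\{0,k^*\}$.

b) Nonconstant equilibria cannot be excluded. Let $\Omega=\{1<|x|<2\}$,
$\Gamma_D=\emptyset$ and $\psi=-\theta\log\theta+\frac12|\nabla d|^2$. Then
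$d=x/|x|$ satisfies $\Delta d+|\nabla d|^2d=0$ and $\partial_\nu d=0$, so
$(0,\theta_*,d)\in\cE$. Hence the description of the equilibria and of the limits
as constants in Theorems 2.1\,v) and 4.3\,b) of the arXiv version of \cite{HP17}
does not hold for all domains.

c) Condition \eqref{poscon} holds in the isotropic setting of \cite{HP17}. It also
holds for \eqref{OF} under Ericksen's inequalities, and whenever
$\Gamma_N=\emptyset$. By \eqref{avail} below, an equilibrium is a local maximizer
as in Theorem~\ref{T2}\,b) if $d_*$ is a local minimizer of
$\int_\Omega\psi(\theta_*,d,\nabla d)$.
\end{remarks}

\section{Maximal $L_p$-Regularity of the Linearization}

In this section $\cA,\cB,\cC,\gamma,K,\bA,b,\varkappa$ are arbitrary smooth
coefficient fields on $\overline\Omega$, independent of $t$ and bounded by $M$.
Here $b$ is a matrix and $\varkappa$ a scalar. We assume that $\bA$ is symmetric
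and satisfies \eqref{garding}, and that
\begin{equation}\label{struct}
\gamma,\varkappa\ge c,\qquad K\xi\cdot\xi\ge c|\xi|^2,\qquad
\diss(G,m)\ge c(|\sym G|^2+|m|^2)\ \text{ if }\tr G=0,
\end{equation}
where $\diss$ is defined by the first line of \eqref{diss}. For
$w=(u,\vartheta,\varphi)$ put $m=\dive(\bA\nabla\varphi+b\vartheta)-\lambda\varphi$.
The principal linearization $Lw=f$ is the system
\begin{equation}\label{lin}
\left\{\begin{aligned}
\partial_tu-\PP\dive(\cA\nabla u+\cB m)&=f_u&&\text{in }\Omega,\\
\partial_t(\varkappa\vartheta-b:\nabla\varphi)-\dive K\nabla\vartheta+\vartheta
 &=f_\theta&&\text{in }\Omega,\\
\partial_t\varphi-\gamma^{-1}m-\cC\nabla u&=f_d&&\text{in }\Omega,\\
K\nabla\vartheta\cdot\nu&=g_\theta&&\text{on }\partial\Omega,\\
(\bA\nabla\varphi+b\vartheta)\nu&=g_d&&\text{on }\Gamma_N .
\end{aligned}\right.
\end{equation}
The lower order terms $\vartheta$ and $\lambda\varphi$ are inserted for
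convenience. The data space is
\[
\FF=L_p(L_{2,\sigma})\times\LL\times\big(L_p(H^1_D)+\GG\big)\times
\GG|_{\partial\Omega}\times\WW|_{\Gamma_N},
\]
with the usual norms of sums and quotients. The space ${}_0\FF$ is defined in the
same way with ${}_0\GG$ and ${}_0\WW$. By Lemma~\ref{compat}, it is the closed
subspace of $\FF$ on which $g_\theta$, $g_d$ and $f_d|_{\Gamma_D}$ vanish at $t=0$.

\begin{theorem}\label{MR}
For $T\le1$, the operator $L:{}_0\EE(T)\to{}_0\FF(T)$ is an isomorphism. There is
$C_0$, depending only on $\Omega,p,M,c,\lambda$, and $T_1>0$, depending on the
coefficients, such that $\|L^{-1}\|\le C_0$ for $T\le T_1$.
\end{theorem}

\begin{proof}
The operator $L$ is bounded by Section 3. We construct its inverse in four steps.
Constants $C_0$ have the dependence stated in the theorem, constants $C_1$ may
depend on the coefficients, and neither depends on $T$.

\medskip\noindent
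\emph{Step 1: The Variational Structure.}
By \eqref{garding}, the space $\cH=X_0$ has the equivalent scalar product
\[
(w|w')_\cH=\int_\Omega u\cdot u'+\varkappa\vartheta\vartheta'
+\bA\nabla\varphi:\nabla\varphi'+\lambda\varphi\cdot\varphi' .
\]
For $w\in\cH$ define $m(w)\in(H^1_D)'$ by
\begin{equation}\label{defm}
\langle m(w),\chi\rangle=-\int_\Omega(\bA\nabla\varphi+b\vartheta):\nabla\chi
+\lambda\varphi\cdot\chi,\qquad\chi\in H^1_D .
\end{equation}
Let $\cV=\{w\in\cH:u\in H^1_0,\ \vartheta\in H^1,\ m(w)\in L_2\}$. For fixed
$\vartheta$, the map $\varphi\mapsto m(w)$ is an affine homeomorphism of $H^1_D$
onto its dual. Hence $\cV$ is dense in $\cH$, and $w\mapsto(u,\vartheta,m(w))$ maps
$\cV$ bijectively onto $H^1_{0,\sigma}\times H^1\times L_2$. We give $\cV$ the norm
of this product. Writing $m=m(w)$ and $m'=m(w')$, put
\[
\mathfrak a(w,w')=\int_\Omega(\cA\nabla u+\cB m):\nabla u'
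+(\gamma^{-1}m+\cC\nabla u)\cdot m'+K\nabla\vartheta\cdot\nabla\vartheta'
+\vartheta\vartheta' .
\]
This form is bounded on $\cV$. It is coercive by \eqref{struct} and Korn's
inequality. For $w\in\cH$ and $w'\in\cV$, \eqref{defm} gives
\begin{equation}\label{key}
\int_\Omega u\cdot u'+(\varkappa\vartheta-b:\nabla\varphi)\vartheta'-\varphi\cdot m'
=(w|w')_\cH ,
\end{equation}
since the two terms containing $b$ cancel. Thus testing \eqref{lin} with
$(u',\vartheta',-m')$ produces the form $\mathfrak a$ and the scalar product of
$\cH$. In particular, $Lw=0$ implies $\frac{d}{dt}|w|_\cH^2\le0$, so $L$ is
injective.

\medskip\noindent
\emph{Step 2: The Time Derivative.}
Let $f\in{}_0\FF$. Using a $C^2$-extension of $\nu$, we may write
\[
f_d=f^1+f^2,\qquad g_\theta=Q_\theta\cdot\nu,\qquad g_d=Q_d\nu,
\]
where $f^1\in L_p(H^1_D)$, $f^2,Q_\theta\in{}_0\GG$ and $Q_d\in{}_0\WW$ have norms
at most $C_0\|f\|_{{}_0\FF}$. Define $\varphi_1(t)\in H^1_D$ by
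\[
\int_\Omega\bA\nabla\varphi_1:\nabla\chi+\lambda\varphi_1\cdot\chi
=\int_\Omega Q_d:\nabla\chi,\qquad\chi\in H^1_D .
\]
Then $\varphi_1\in{}_0H^1_p(H^1_D)$, with the same type of bound. We seek
$w=\bar w+(0,0,\varphi_1)$ with $\bar w(t)\in\cV$. For such $w$, the last equation
of \eqref{lin} holds weakly, and $m=m(\bar w)+\dive Q_d$. By \eqref{key}, the other
equations take the form
\[
(\partial_t\bar w|w')_\cH+\mathfrak a(\bar w,w')=\ell_0(w')+\ell_1(w'),
\qquad w'\in\cV,
\]
with
\begin{align*}
\ell_0(w')&=\int_\Omega f_u\cdot u'
+(f_\theta+b:\nabla\partial_t\varphi_1+\dive Q_\theta)\vartheta'
-(f^1-\partial_t\varphi_1)\cdot m',\\
\ell_1(w')&=\int_\Omega Q_\theta\cdot\nabla\vartheta'-(\cB\dive Q_d):\nabla u'
-(f^2+\gamma^{-1}\dive Q_d)\cdot m' .
\end{align*}
Since $f^1-\partial_t\varphi_1\in L_p(H^1_D)$, \eqref{defm} shows that
$\ell_0\in L_p(\cH')$. Since $Q_\theta,f^2,\dive Q_d\in{}_0\GG$, we have
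$\ell_1\in{}_0H^{1/2}_p(\cV')$. No derivative of a coefficient enters these
bounds. After extending the data to $\R_+$, Lemma~\ref{forms} yields a solution
with
\begin{equation}\label{dt}
w(0)=0,\qquad\|\partial_tw\|_{L_p(X_0)}\le C_0\|f\|_{{}_0\FF}.
\end{equation}
The test functions $u'$, $\vartheta'$ and $m'$ can be chosen independently, so each
equation of \eqref{lin} holds weakly for almost every $t$.

\medskip\noindent
\emph{Step 3: Triangular Reduction.}
Fix such a $t$ and apply Lemma~\ref{elliptic} three times. The second and fourth
equations of \eqref{lin} give $\vartheta\in H^2$. Next, put
$k=\partial_t\varphi-f_d\in H^1$. The third equation reads
$m=\gamma(k-\cC\nabla u)$, and so the first becomes
\[
-\PP\dive\cA_1\nabla u=f_u-\partial_tu+\PP\dive(\gamma\cB k),\qquad
\cA_1=\cA-\gamma\cB\cC .
\]
We have $\cA_1G:G=\diss(G,-\gamma\cC G)\ge c|\sym G|^2$ for $\tr G=0$. Hence
$u\in H^2$, and therefore $m\in H^1$. Finally,
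\[
\dive\bA\nabla\varphi=m+\lambda\varphi-\dive(b\vartheta)\in H^1,\qquad
(\bA\nabla\varphi)\nu=g_d-\vartheta b\nu\in H^{3/2}(\Gamma_N),
\]
which gives $\varphi\in H^3$.

\medskip\noindent
\emph{Step 4: The Uniform Bound.}
Each term in Step 3 in which a coefficient is differentiated is bounded by
$C_1\|w\|_{H^1\times H^1\times H^2}$. For the terms containing $k$, use
$k=\gamma^{-1}m+\cC\nabla u$. After interpolating this norm between $X_0$ and
$X_1$, we obtain
\begin{align*}
|w|_{X_1}\le C_0\big(&|\partial_tw|_{X_0}+\|f_u\|+\|f_\theta\|+\|f_d\|_{H^1}\\
&+\|g_\theta\|_{H^{1/2}(\partial\Omega)}+\|g_d\|_{H^{3/2}(\Gamma_N)}\big)
+C_1|w|_{X_0}.
\end{align*}
Take the norm in $L_p(0,T)$ and use
$\|w\|_{L_p(X_0)}\le T\|\partial_tw\|_{L_p(X_0)}$. With \eqref{dt} this gives
$\|w\|_\EE\le(C_0+C_1T)\|f\|_{{}_0\FF}$, which proves the theorem.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{T1}]
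\emph{Step 1: Removing the Constraint.}
For $d\ne0$ put $\varrho=|d|$, $e=d/\varrho$ and
$\iota(\theta,d,F)=(\theta,e,\varrho^{-1}P_eF)$. On the open set
$\tilde\cO=\iota^{-1}(\cO)$ define
\[
\tilde\psi=\psi\circ\iota+\tfrac12|F^\sT e|^2 ,
\]
and extend $\cA,\cB,\cC,\gamma,K$ by composition with $\iota$. For a field $d$ we
have $\tilde\psi(\theta,d,\nabla d)=\psi(\theta,e,\nabla e)+\frac12|\nabla\varrho|^2$.
Variation of $d$ shows that $\tilde\Sigma=\partial_F\tilde\psi$ and
$\tilde h=\dive\tilde\Sigma-\partial_d\tilde\psi$ are given by
\begin{equation}\label{split}
\tilde\Sigma=\varrho^{-1}P_e\Sigma(\theta,e,\nabla e)+e\otimes\nabla\varrho,\qquad
\tilde h=\varrho^{-1}h(\theta,e)+(\Delta\varrho)e .
\end{equation}
At points of $\cO$ the Hessian satisfies
\begin{equation}\label{hess}
\tilde\bA Q:Q=\bA(P_dQ):(P_dQ)+|Q^\sT d|^2 .
\end{equation}
We now drop the tildes on $\psi,\Sigma,h,\bA$, and form $\eta,S,j,r$ from the
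extended quantities, with $S=S_E+\cA\nabla u+\cB h$. For $v\in v_b+\EE(T)$ with $Z$
in $\tilde\cO$, let
\[
\Phi(v)=\begin{pmatrix}
\partial_tu-\PP\dive(S-u\otimes u)\\
\partial_t\eta-\dive j+u\cdot\nabla\eta-r\\
\partial_td+(\nabla d)u-\gamma^{-1}h-\cC\nabla u\\
j\cdot\nu|_{\partial\Omega}\\
\Sigma\nu|_{\Gamma_N}
\end{pmatrix}.
\]
If $|d|\equiv1$, then $\Phi(v)=0$ is equivalent to \eqref{EL}, by \eqref{split} and
Theorem~\ref{thermo}\,i). The pressure is recovered from the Helmholtz
decomposition.

Suppose that $\Phi(v)=0$ and $|d_0|\equiv1$. Taking components along $e$, we find
\[
\Dt\varrho=\gamma^{-1}\Delta\varrho,\qquad
\partial_\nu\varrho=0\text{ on }\Gamma_N,\qquad\varrho=1\text{ on }\Gamma_D .
\]
Testing with $-\Delta\varrho$ gives
$\frac d{dt}\|\nabla\varrho\|^2\le C\|u\|_\infty^2\|\nabla\varrho\|^2$. So
$\nabla\varrho=0$, and hence $\varrho\equiv1$. It therefore suffices to solve
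$\Phi(v)=0$.

\medskip\noindent
\emph{Step 2: Mapping Properties.}
All components of $z=(u,\theta,d,\nabla d)$ belong to $\WW$. The map $\Phi$ is
built from three kinds of expressions, with smooth coefficients.
\begin{itemize}
\item[(a)] $\eta$ and $\Sigma$ are functions of $z$. They lie in $\WW$.
\item[(b)] $S-u\otimes u$, $j$ and $(\nabla d)u-\gamma^{-1}h-\cC\nabla u$ have the
form $a_1(z)\nabla z+a_0(z)$. They lie in $\GG$.
\item[(c)] $u\cdot\nabla\eta-r$ is a polynomial of degree two in $\nabla z$, with
coefficients depending on $z$. It lies in $\LL$.
\end{itemize}
By Section 3, $\Phi$ is a smooth map from an open subset of $v_b+\EE(T)$ to
$\FF(T)$. If $v(0)\in\cSM$, then $\Phi(v)\in{}_0\FF(T)$, by \eqref{SM} and
Lemma~\ref{compat}.

\medskip\noindent
\emph{Step 3: Invertibility of the Derivative.}
Let $v_0\in\cSM$. Let $\mathfrak B$ be a bounded set of functions
$\hat v\in v_b+\EE(T_0)$ with $\hat v(0)=v_0$, for which $\hat Z$ stays in a fixed
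compact subset of $\tilde\cO$. We claim that, for all sufficiently small $T$, each
$\Phi'(\hat v)$ with $\hat v\in\mathfrak B$, and each average of such operators, is
an isomorphism ${}_0\EE(T)\to{}_0\FF(T)$.

Evaluate
\[
\cA,\ \cB,\ \cC,\ \gamma,\ \theta^{-1}K,\ \bA,\quad
b=\partial_\theta\partial_F\psi,\quad\varkappa=-\partial_\theta^2\psi
\]
at $Z_0=(\theta_0,d_0,\nabla d_0)$. These fields are continuous on
$\overline\Omega$ and satisfy \eqref{struct}, by (P). Inequality \eqref{garding}
follows from (E) and \eqref{hess} by a partition of unity: use (E1) and
Plancherel's theorem near points of $\Omega\cup\Gamma_D$, and (E2) after flattening
the boundary near points of $\Gamma_N$.

Approximate these fields uniformly, up to $\varepsilon$, by smooth ones, keeping
$\bA$ symmetric. For small $\varepsilon$, the hypotheses of Theorem~\ref{MR} hold
with $M,c,\lambda$ independent of $\varepsilon$. Let $L$ be the corresponding
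operator. Below, $C$ does not depend on $\varepsilon$, $C_1$ may depend on
$\varepsilon$ and $\mathfrak B$, and neither depends on $T$.

For $w=(u,\vartheta,\varphi)\in{}_0\EE(T)$ put
$\zeta=(u,\vartheta,\varphi,\nabla\varphi)\in{}_0\WW$. The derivatives of $\eta$ and
$\Sigma$ in the direction $w$ are
\[
\varkappa\vartheta-b:\nabla\varphi+\partial_d\eta\cdot\varphi,\qquad
\bA\nabla\varphi+b\vartheta+(\partial_d\Sigma)\varphi,
\]
with coefficients evaluated at $\hat Z$. So the three kinds of expressions
contribute to $(\Phi'(\hat v)-L)w$ as follows.
\begin{itemize}
\item[(a)] Terms $a\zeta$ and $a_1\varphi$, to be estimated in $\WW$.
\item[(b)] Terms $a\nabla\zeta$ and $g\zeta$, to be estimated in ${}_0\GG$.
\item[(c)] Terms bounded by
$C_1(1+|\nabla\hat z|)|\nabla\zeta|+C_1(1+|\nabla\hat z|^2)|\zeta|$, to be estimated
in $\LL$.
\end{itemize}
Here $a,a_1$ are bounded by $C_1$ in $\WW(T_0)$, and $g$ is bounded by $C_1$ in
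$\GG(T_0)$. Each $a$ is the difference of a principal coefficient and its
counterpart in $L$. Hence
$\|a\|_{L_\infty((0,T)\times\Omega)}\le C\varepsilon+C_1T^\delta$. Moreover
$\|\varphi\|_\WW\le C\|\partial_t\varphi\|_\LL+CT^{1/2}\|w\|_\EE$. Thus
Lemma~\ref{products} yields
\[
\|(\Phi'(\hat v)-L)w\|_{{}_0\FF}\le(C\varepsilon+C_1T^\delta)\|w\|_\EE
+C_1\|\partial_t\varphi\|_\LL .
\]

The last term is not small, but it is controlled by the director equation. Put
$L_s=L+s(\Phi'(\hat v)-L)$ for $s\in[0,1]$. The third component of $L_sw$ differs
from $\partial_t\varphi$ by terms whose $\LL$-norm is at most
$C_1T^\delta\|w\|_\EE$. Therefore
\[
\|\partial_t\varphi\|_\LL\le C\|L_sw\|_{{}_0\FF}+C_1T^\delta\|w\|_\EE ,
\]
and Theorem~\ref{MR} gives, for $T\le T_1$,
\[
\|w\|_\EE\le C_1\|L_sw\|_{{}_0\FF}+(C\varepsilon+C_1T^\delta)\|w\|_\EE .
\]
Choose first $\varepsilon$ and then $T$ so small that the last term can be
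absorbed. The method of continuity proves the claim. The same estimates hold for
averages.

\medskip\noindent
\emph{Step 4: Existence and Uniqueness.}
We use a device of Hamilton \cite{Ham75}. Choose $\hat v\in v_b+\EE(T)$ with
$\hat v(0)=v_0$, where $T$ is so small that Step 3 applies. By the inverse function
theorem, the image of $w\mapsto\Phi(\hat v+w)$ contains a neighbourhood of
$f=\Phi(\hat v)$ in ${}_0\FF(T)$. Let $f_\tau=f(\cdot-\tau)$, extended by zero to
$(0,\tau)$. Then $f_\tau\to f$ in ${}_0\FF(T)$ as $\tau\downarrow0$. So
$\Phi(\hat v+w)=f_\tau$ has a solution for small $\tau>0$, and $v=\hat v+w$ solves
$\Phi(v)=0$ on $(0,\tau)$.

If $v_1,v_2$ are two solutions with the same initial value, then on a short
interval
\[
\int_0^1\Phi'(v_2+s(v_1-v_2))\,ds\,(v_1-v_2)=0 .
\]
By Step 3 they agree near $t=0$. Since solutions stay in $\cSM$, this argument can
be restarted at any time. We obtain a unique maximal solution.

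\medskip\noindent
\emph{Step 5: Continuous Dependence and Regularization.}
We apply Angenent's parameter trick \cite{Ang90}. Take $T$ so small that $\Phi'(v)$
is invertible on $(0,T)$. Let $R:X_\gamma\to\EE(T)$ be a bounded right inverse of
the trace at $t=0$. Let $\Phi_s$ be $\Phi$ with $\partial_t$ replaced by
$s^{-1}\partial_t$. The map
\[
(s,v_1,w)\mapsto\Phi_s(v+R(v_1-v_0)+w),\qquad w\in{}_0\EE(T),
\]
is smooth near $(1,v_0,0)$. For $v_1\in\cSM$ its values lie in the closed subspace
${}_0\FF(T)$. Apply the implicit function theorem with $v_1\in\cSM$ as a parameter.
It yields solutions $v^{s,v_1}$ of $\Phi_s=0$ on $(0,T)$ with initial value $v_1$,
such that $v^{s,v_1}-v_b$ and $\partial_sv^{s,v_1}$ are continuous in $(s,v_1)$
with values in $\EE(T)$.

By uniqueness, $v^{s,v_1}(t)=v^{1,v_1}(st)$ for $s\le1$. So
$\partial_sv^{s,v_1}|_{s=1}=t\partial_tv^{1,v_1}$. This proves the remaining
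regularity and continuity assertions on $[0,T]$. In particular, the time of
existence is locally uniform in $\cSM$. A compact piece of an orbit is covered by
finitely many overlapping steps of this kind. Together with Theorem~\ref{thermo},
this completes the proof.
\end{proof}

We keep the extension of $\psi$ from Step 1. Let $v_*\in\cE$, let $v\in\cSM$ be
near $v_*$, and let $\tau$ be a constant near $\theta_*$. Since $\psi$ is concave
in $\theta$, Taylor's formula gives
\begin{equation}\label{avail}
\sE(v)-\tau\sN(v)=\tfrac12\|u\|^2+\int_\Omega\psi(\tau,d,\nabla d)+R_\tau,\qquad
0\le R_\tau\le C\|\theta-\tau\|^2 .
\end{equation}
We write $\bar\theta$ for the mean value of $\theta$. The next two lemmas adapt the
method of Simon \cite{Sim83}; the reduction in the first follows the scheme of
Chill \cite{Chi03}.

\begin{lemma}\label{LS}
Let $\psi$ be real analytic and $v_*\in\cE$. Then there are a neighbourhood $\cU$
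of $v_*$ in $\cSM$, $\beta\in(0,1/2]$ and $\Lambda>0$ such that
\[
|\sN(v_*)-\sN(v)|^{1-\beta}\le\Lambda\,\sP(v)^{1/2}
\quad\text{for all }v\in\cU\text{ with }\sE(v)=\sE(v_*).
\]
\end{lemma}

\begin{proof}
For $x=(\tau,d)$ near $x_*=(\theta_*,d_*)$ in $\R\times C^1(\overline\Omega)$, with
$d-d_*\in H^1_D$, put
\[
\cG(x)=\tau^{-1}\Big(\int_\Omega\psi(\tau,d,\nabla d)-\sE(v_*)\Big).
\]
Then $\cG(x_*)=-\sN(v_*)$, and
$\partial_\tau\cG=\tau^{-2}\big(\sE(v_*)-\int_\Omega\epsilon(\tau,d,\nabla d)\big)$.
In this proof let
\[
\cH=\R\times H^1_D,\qquad\cX=\R\times(H^3\cap H^1_D),\qquad
\cY=\R\times H^1\times H^{3/2}(\Gamma_N).
\]
We regard $\cY$ as a dense subspace of $\cH'$, by integration over $\Omega$ and
$\Gamma_N$. We have $\cG'(x_*)=0$. The map $\cG':x_*+\cX\to\cY$ is analytic near
$x_*$, since $H^2$ is a Banach algebra of continuous functions. Further,
$\cG''(x):\cH\to\cH'$ depends continuously on $x\in\R\times C^1(\overline\Omega)$.

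By \eqref{garding}, the symmetric operator $B=\cG''(x_*):\cH\to\cH'$ is Fredholm of
index zero. The same holds for $B:\cX\to\cY$. Indeed, up to compact terms and a
constant factor, $B$ acts as
$\varphi\mapsto(-\dive\bA\nabla\varphi,(\bA\nabla\varphi)\nu)$ with $\bA\in H^2$.
Approximate $\bA$ in $H^2$ by a smooth field. Since $C_0$ in Lemma~\ref{elliptic}
does not depend on the approximation, the third estimate of that lemma persists on
the segment joining $\bA$ to a close approximation. So all operators on this
segment are semi-Fredholm. The one with smooth coefficients has index zero, by the
Lax-Milgram theorem and Lemma~\ref{elliptic}.

The kernel $N$ of $B$ in $\cH$ annihilates $B\cX$. Comparing dimensions, we get
$N\subset\cX$. Let $\Pi$ be the orthogonal projection onto $N$ in $\R\times L_2$.
Then $B+\Pi$ is injective, hence an isomorphism both $\cH\to\cH'$ and $\cX\to\cY$.
So $\Theta(x)=\cG'(x)+\Pi(x-x_*)$ has an analytic local inverse
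$\cY\to x_*+\cX$. For small $\xi\in N$ put $x(\xi)=\Theta^{-1}(\xi)$ and
$g(\xi)=\cG(x(\xi))$. By {\L}ojasiewicz's inequality for analytic functions on a
finite-dimensional space, there is $\beta\in(0,1/2]$ with
$|g(\xi)-g(0)|^{1-\beta}\le C|\nabla g(\xi)|$ near $0$.

Let $x$ be close to $x_*$ in $\R\times C^1(\overline\Omega)$ and $\xi=\Pi(x-x_*)$.
Then $\Theta(x)-\Theta(x(\xi))=\cG'(x)$. By the mean value theorem and the
continuity of $\cG''$, it follows that $|x-x(\xi)|_\cH\le C|\cG'(x)|_{\cH'}$.
Consequently
\[
|\cG(x)-g(\xi)|\le C|\cG'(x)|_{\cH'}^2,\qquad|\nabla g(\xi)|\le C|\cG'(x)|_{\cH'} ,
\]
and hence
\begin{equation}\label{LSG}
|\cG(x)-\cG(x_*)|^{1-\beta}\le C|\cG'(x)|_{\cH'} .
\end{equation}

Now let $v$ be as in the statement and $x=(\bar\theta,d)$. By \eqref{avail},
\eqref{prod} and Poincar\'e's inequality, $|\sN(v)+\cG(x)|\le C\sP(v)$. Since
$\sE(v)=\sE(v_*)$, we have
$|\partial_\tau\cG(x)|\le C(\|u\|^2+\|\theta-\bar\theta\|)$. The boundary condition
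for $d$ gives, for $\chi\in H^1_D$,
\[
\bar\theta\,\langle\partial_d\cG(x),\chi\rangle
=-\int_\Omega h\cdot\chi+O(\|\theta-\bar\theta\|\,\|\chi\|_{H^1}).
\]
As $\sP$ is bounded near $v_*$, we obtain $|\cG'(x)|_{\cH'}\le C\sP(v)^{1/2}$. The
lemma follows from \eqref{LSG}.
\end{proof}

\begin{lemma}\label{trap}
Let $\cU$ be a neighbourhood of $v_*\in\cE$ in $\cSM$, and let $\beta\in(0,1/2]$
and $\Lambda>0$. For each $\varepsilon>0$ there is $\delta_0>0$ with the following
property. Let $v$ be a solution and $\sN_\infty\in\R$, and put
$Y(t)=\sN_\infty-\sN(v(t))$. Suppose that $|v_0-v_*|_{X_\gamma}+|Y(0)|<\delta_0$,
and that
\begin{equation}\label{Y}
Y(t)\ge0,\qquad Y(t)^{1-\beta}\le\Lambda\,\sP(v(t))^{1/2}
\qquad\text{whenever }v(t)\in\cU .
\end{equation}
Then $v$ is global, $|v(t)-v_*|_{X_\gamma}<\varepsilon$ for all $t$, and $v(t)$
converges in $v_b+X_1$ to some $v_\infty\in\cE$. In $X_\gamma$ the rate is
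exponential if $\beta=1/2$, and algebraic otherwise.
\end{lemma}

\begin{proof}
We may assume $\varepsilon$ so small that the closed $\varepsilon$-ball around
$v_*$ in $\cSM$ lies in $\cU$. By Theorem~\ref{T1}, we may also assume that
solutions starting in this ball exist on $[0,1]$, with values at $t=1$ in a bounded
subset of $v_b+X_1$. For small $\delta_0$, the solution stays in the
$\varepsilon/2$-ball on $[0,1]$. Let $t_1\in(1,\infty]$ be its first exit time from
the open $\varepsilon$-ball. Then $v$ exists up to $t_1$ and is bounded in
$v_b+X_1$ on $[1,t_1)$, with a bound independent of $v$.

Where $Y>0$, \eqref{Y} and $Y'=-\sP$ give
$-(Y^\beta)'\ge\beta\Lambda^{-1}\sP^{1/2}$. Once $Y$ vanishes, $\sP$ vanishes up to
time $t_1$. Hence
\[
\int_t^{t_1}\sP^{1/2}\le CY(t)^\beta,\qquad t<t_1 .
\]
Next, the equations for $u$ and $d$, together with \eqref{divSE}, \eqref{entropy}
and \eqref{prod}, imply
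\[
\|\partial_tu\|_{(H^1_{0,\sigma})'}+\|\partial_t\eta\|_{(H^2)'}+\|\partial_td\|
\le C(\sP^{1/2}+\sP)\le C\sP^{1/2}.
\]
Here we used $r\ge0$ and $H^2\subset L_\infty$. So, for $1\le t\le t'<t_1$, the
increments of $(u,\eta,d)$ between $t$ and $t'$ are at most $CY(t)^\beta$ in these
weak norms.

Interpolating with the bound in $X_1$, the increments are at most $CY(t)^{\beta/2}$
in $L_2\times L_2\times H^1$. Since $\partial_\theta\eta>0$, the increment of
$\theta$ is bounded pointwise by a multiple of those of $\eta$, $d$ and $\nabla d$.
A second interpolation, between $X_0$ and $X_1$, gives
\begin{equation}\label{length}
|v(t')-v(t)|_{X_\gamma}\le CY(t)^{\beta/(2p)},\qquad1\le t\le t'<t_1 .
\end{equation}
Since $Y(1)<\delta_0$, this forces $t_1=\infty$ for small $\delta_0$.

Now $Y'\le-\Lambda^{-2}Y^{2(1-\beta)}$, so $Y$ decays exponentially if $\beta=1/2$
and algebraically otherwise. By \eqref{length}, $v(t)$ converges at the asserted
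rate to some $v_\infty\in\cSM$. This limit is a fixed point of the semiflow, hence
an equilibrium. Convergence in $v_b+X_1$ follows because the time-one map is
continuous from $\cSM$ to $v_b+X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part b) follows from Lemmas \ref{LS} and \ref{trap} with $\sN_\infty=\sN(v_*)$.

For a), put $\epsilon_0=\psi_0-\theta\psi_0'$, so that $\epsilon_0'>0$ near
$\theta_*$. For $v$ near $v_*$, define $\theta_\infty$ near $\theta_*$ by
$|\Omega|\epsilon_0(\theta_\infty)=\sE(v)$, and let
$\sN_\infty=-|\Omega|\psi_0'(\theta_\infty)$. Both numbers are constant along
solutions, and $\sN_\infty-\sN(v)\to0$ as $v\to v_*$.

By \eqref{hess}, inequality \eqref{poscon} holds for the extended Hessian on all of
$H^1_D$. Near $(\theta_*,d_*,0)$ we have
\[
\psi=\psi_0(\theta)+\tfrac12\bA_*F:F+o(|F|^2),\quad
\Sigma=\bA_*F+o(|F|),\quad\partial_d\psi=O(|F|^2).
\]
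Let $\bar d$ be the mean value of $d$ if $\Gamma_D=\emptyset$, and $\bar d=d_*$
otherwise. Then $d-\bar d\in H^1_D$, and for $v$ near $v_*$
\[
-\int_\Omega h\cdot(d-\bar d)
=\int_\Omega\Sigma:\nabla d+\partial_d\psi\cdot(d-\bar d)\ge\tfrac c2\|\nabla d\|^2 .
\]
By Poincar\'e's inequality, $\|\nabla d\|\le C\|h\|$. Next, \eqref{avail} gives
\[
\theta_\infty(\sN_\infty-\sN)=\tfrac12\|u\|^2
+\int_\Omega\big(\psi(\theta_\infty,d,\nabla d)-\psi_0(\theta_\infty)\big)
+R_{\theta_\infty}.
\]
The right-hand side is nonnegative, by \eqref{poscon}, and at most
$C(\|u\|^2+\|\nabla d\|^2+\|\theta-\theta_\infty\|^2)$. The definition of
$\theta_\infty$ implies
$|\bar\theta-\theta_\infty|\le C(\|u\|+\|\nabla d\|+\|\theta-\bar\theta\|)$. With
\eqref{prod} we conclude that $0\le\sN_\infty-\sN\le C\sP$ near $v_*$.

So Lemma~\ref{trap} applies with $\beta=1/2$. The limit is constant, because
$\|\nabla d\|\le C\|h\|$.
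\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $\tilde p\in(4,p]$ with $2-2/\tilde p<s$. The set $\{v(t):t\ge t_0\}$ has
compact closure $\mathcal K$ in the state manifold belonging to $\tilde p$. By
Theorem~\ref{T1} for $\tilde p$, all solutions starting in $\mathcal K$ exist on a
common interval $[0,T]$, and their values at time $T$ form a compact subset of
$v_b+X_1$.

For positive times these solutions are continuous in $v_b+X_1$ and continuously
differentiable in $v_b+X_0$. So they belong there to the regularity class for $p$.
By uniqueness they continue $v$. Thus $t^+(v_0)=\infty$, and the orbit for $t\ge1$
is relatively compact in $v_b+X_1$. Its closure lies in $\cSM$, and $-\sN$ is a
strict Lyapunov functional. LaSalle's invariance principle now gives a).

For b), let $v_*$ belong to the $\omega$-limit set. Then $\sE(v(t))=\sE(v_*)$, and
$\sN(v(t))$ increases to $\sN(v_*)$. If $\psi$ is analytic, Lemma~\ref{LS} gives
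\eqref{Y} with $\sN_\infty=\sN(v_*)$. Apply Lemma~\ref{trap}, starting at a time at
which $v$ is close enough to $v_*$. In the second case of b), apply
Theorem~\ref{T2}\,a) at such a time.

Part c) holds because $B^{2-2/p}_{2p}\hookrightarrow H^s$ for $s<2-2/p$, and
$2-2/p>3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part a) follows from Proposition~\ref{frank}. For b) we use an energy argument of
Kelvin-Chetaev type. At a constant state the linearized temperature equation
decouples. The remaining system, for $u$ and $\varphi\perp d_*$, is
\[
\partial_tu=\PP\dive(\cA\nabla u+\cB m),\qquad
\partial_t\varphi=\gamma^{-1}m+\cC\nabla u,\qquad m=\dive\bA_*\nabla\varphi,
\]
with $u=0$ and $(\bA_*\nabla\varphi)\nu=0$ on $\partial\Omega$. Put
$y=-\|u\|^2-\int_\Omega\bA_*\nabla\varphi:\nabla\varphi$. Then
\begin{equation}\label{chet}
y'=2\int_\Omega\diss(\nabla u,m)\ge c(\|m\|^2+\|\partial_t\varphi\|^2),\qquad
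y\le\int_\Omega m\cdot\varphi\le\|m\|\,\|\varphi\| .
\end{equation}

Choose $x_0\in\partial\Omega$ with $\nu(x_0)\perp d_*$. For the tangent half-space
at $x_0$, let $\chi$ be the test function of negative energy from
Proposition~\ref{frank}. As $\varepsilon\to0$, the functions
$\varepsilon^{-1/2}\chi((x-x_0)/\varepsilon)$ are bounded in $H^1$ and tend to zero
in $L_2$, and their energy tends to a negative number.

Suppose that $T$ and $M$ as in the statement exist. By density, for each small
$\varepsilon$ there is a solution with
\[
\sup_t|w(t)|_{X_0}\le C,\qquad y(0)\ge c,\qquad\|\varphi(0)\|\le C\varepsilon,
\]
where the constants do not depend on $\varepsilon$. Then $c\le y\le C$ on $[0,T]$.
By \eqref{chet}, $\int_0^T\|\partial_t\varphi\|^2\le C$, and so
$\|\varphi(t)\|^2\le C(\varepsilon^2+t)$. Using \eqref{chet} once more, we find
\[
y'\ge c\,\frac{y^2}{\|\varphi\|^2}\ge\frac{c}{\varepsilon^2+t}.
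\]
Hence $y(T)\ge c\log(1+T/\varepsilon^2)$, which contradicts $y\le C$ as
$\varepsilon\to0$.
\end{proof}

\end{document}
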